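\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Kern}{\mathrm{Ker}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Qch}{\mathsf{Qch}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\ddd}{\mathcal{D}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\ttt}{\mathcal{T}}
\newcommand{\ooo}{\mathcal{O}}

\title{Compact generation of deformed schemes by removing curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lowen and Van den Bergh that flat infinitesimal deformations of the category of quasi-coherent sheaves on a quasi-compact separated scheme have compactly generated derived categories. The main step is an elementary lifting procedure for Koszul complexes. The curvature of a naive lift is, to leading order, a cocycle in an exterior algebra, and we remove it order by order by adjoining variables. On the special fibre each new variable amounts to the cone of a nilpotent map, so generation is preserved.
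\end{abstract}

\maketitle

\section{Introduction}

Neeman proved in \cite{neeman} that the derived category of a quasi-compact separated scheme is compactly generated. His method starts from Koszul complexes on affine opens and glues by means of Thomason's localization theorem. It was developed further by Bondal and Van den Bergh \cite{BVdB}, put in axiomatic form by Rouquier \cite{rouquier}, and extended to twisted derived categories by To\"en \cite{toen}. In \cite[Theorem 1.2 and \S 5.4]{LVdB}, Lowen and Van den Bergh treated arbitrary non-commutative infinitesimal deformations. The purpose of this paper is to give a simpler proof of their result (see Theorem \ref{main} below).

Throughout, $k$ is a field and $(R,m)$ is a finite dimensional commutative local $k$-algebra with $R/m=k$ and $m^d=0$. Modules are right modules.

\begin{theorem}[Lowen--Van den Bergh]\label{mainintro}
Let $X$ be a quasi-compact separated $k$-scheme and let $\ddd$ be a flat $R$-deformation of the abelian category $\Qch(X)$. Then $D(\ddd)$ has a compact generator. Its compact objects are those which are compact on each member of a given finite affine open cover of $X$.
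\end{theorem}

The difficulty is local. If $B$ deforms a commutative algebra $A$, then lifts $b_i\in B$ of elements $f_i\in A$ need not commute, and their Koszul differential need not square to zero. We overcome this as follows (see Propositions \ref{lift} and \ref{generate}).

\begin{theorem}\label{liftintro}
Let $B$ be a flat $R$-algebra with $A=B/mB$ commutative, and let $f$ be a finite sequence in $A$. After passing finitely many times to the cone of a nilpotent endomorphism, the Koszul complex $K(f)$ lifts to a bounded complex of finitely generated free $B$-modules. This lift generates the category of complexes of $B$-modules supported on $V(f)$.
\end{theorem}

Concretely, the naive lift of the Koszul differential is multiplication by $\omega=\sum e_i\otimes b_i$ on $E\otimes B$, where $E$ is the exterior algebra on the $e_i$. Since $E$ is graded commutative, the Bianchi identity shows that the leading term of the curvature of $\omega$ has cocycles of $E$ as coefficients. We kill these cocycles by adjoining variables of degree one. This pushes the curvature into the next power of $m$, and it leaves $E$ an exterior algebra, so the step can be repeated.

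The idea of replacing an obstructed complex by the cone of its nilpotent obstruction is due to Keller and Lowen \cite{KL}. In the appendix of \cite{LVdB} it is carried out for two elements and first order deformations; the problem in general is that the cone has an obstruction of its own. Keeping all obstructions inside an exterior algebra is what makes the process terminate here. Adjoining variables to kill cocycles is the classical device of Tate \cite{tate} and Sullivan \cite{sullivan}, and solving a flatness equation order by order is familiar from Chen's formal connections \cite{chen}. The complexes we end up with are of the Chevalley--Eilenberg type that Lowen and Van den Bergh introduced for this problem (Remark \ref{CE}). What is different is the way they are constructed and shown to generate.

The general argument of \cite{LVdB} rests on the homological properties of the enveloping algebra of a free nilpotent Lie algebra. It further uses results of De Deken and Lowen on lifting compact generators, the description of deformations by twisted presheaves \cite{lowen}, the theory of compatible localizations, and Rouquier's cocovering theorem. None of these is needed below. Apart from standard homological algebra, we quote only Thomason's localization theorem (Theorem \ref{thomason}) and the basic properties of abelian deformations listed in \S\ref{parsupp}.

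\section{Coverings of triangulated categories}

In this section we prove the gluing statement that we need. The argument is that of \cite{neeman}, \cite{BVdB} and \cite{rouquier}, arranged along an ordered cover, and we claim no novelty for it.

\subsection{Thomason's theorem}

For an object or class of objects $\sss$ in a triangulated category, $\sss^\perp$ consists of the $M$ with $\Hom(S,M[q])=0$ for all $S$ in $\sss$ and $q\in\mathbb Z$. A compact object $K$ \emph{generates} a localizing subcategory $\sss$ if $K\in\sss$ and $\sss\cap K^\perp=0$. The compact objects in the derived category $D(B)$ of a ring are the perfect complexes.

\begin{theorem}[{\cite[Theorem 2.1]{neeman}}]\label{thomason}
Let $\sss\subseteq D(B)$ be a localizing subcategory generated by a perfect complex. Let $N\in D(B)$ be such that $\Hom(N,-)$ commutes with coproducts of objects of $\sss^\perp$. Then there is a triangle
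$$Q\lra N\oplus N[1]\lra C\lra$$
with $Q$ perfect and $C\in\sss$.
\end{theorem}

Here $\sss^\perp$ is closed under coproducts and equivalent to $D(B)/\sss$, so the hypothesis says that $N$ is compact in this quotient. The conclusion combines parts 2.1.4 and 2.1.5 of the cited theorem.

\subsection{Gluing generators}

Let $\ttt$ be a triangulated category with coproducts and let $B_1,\dots,B_n$ be rings. Suppose we are given exact functors $a_s:\ttt\lra D(B_s)$ with fully faithful right adjoints $r_s$ which preserve coproducts. Put $\ttt_0=\ttt$ and $\ttt_s=\Kern(a_1)\cap\dots\cap\Kern(a_s)$.

\begin{proposition}\label{glue}
Suppose:
\begin{enumerate}
\item $\ttt_n=0$.
\item For every $s$ there is a localizing subcategory $\sss_s\subseteq D(B_s)$, generated by a perfect complex $K_s$, with $a_s(\ttt_{s-1})\subseteq\sss_s$ and $r_s(\sss_s)\subseteq\ttt_{s-1}$.
\end{enumerate}
Then $\ttt$ has a compact generator, and $P\in\ttt$ is compact if and only if every $a_sP$ is perfect.
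\end{proposition}

\begin{proof}
For $M\in\ttt$, put $M_0=M$ and complete the units of the adjunctions to triangles
\begin{equation}\label{tower}
M_s\lra M_{s-1}\lra r_sa_sM_{s-1}\lra\qquad(1\le s\le n).
\end{equation}
We have $a_sM_s=0$, so (2) gives $M_s\in\ttt_s$ by induction.

\emph{Step 1. If $a_1P,\dots,a_sP$ are perfect, then $\Hom(P,-)$ commutes with coproducts of objects of $\ttt_s^\perp$.}
For $t\le s$ the image of $r_t$ lies in $\ttt_s^\perp$. Hence $M\in\ttt_s^\perp$ implies $M_s\in\ttt_s\cap\ttt_s^\perp=0$. Applying \eqref{tower} to each member of a family and using the five lemma, we are reduced to families of the form $(r_tN_\lambda)_\lambda$ with $t\le s$ fixed. For these the claim holds because $\Hom(P,\bigoplus r_tN_\lambda)=\Hom(a_tP,\bigoplus N_\lambda)$.

For $s=n$, this shows that $P$ is compact if all the $a_sP$ are perfect. The converse holds because the $r_s$ preserve coproducts.

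\emph{Step 2. If $a_1P,\dots,a_{s-1}P$ are perfect, there is a $P'\in\ttt$ with $a_sP'$ perfect and $a_tP'\cong a_t(P\oplus P[1])$ for $t<s$.}
By (2) and adjunction, $r_s(\sss_s^\perp)\subseteq\ttt_{s-1}^\perp$. So by Step 1, Theorem \ref{thomason} applies to $a_sP$. It gives a map $a_s(P\oplus P[1])\lra C$ with perfect cone and with $C\in\sss_s$. Complete the adjoint map to a triangle
$$P'\lra P\oplus P[1]\lra r_sC\lra.$$
Since $a_sr_sC\cong C$ and $r_sC\in\ttt_{s-1}$, the object $P'$ is as required.

\emph{Step 3. Generation.}
Start from $r_sK_s\in\ttt_{s-1}$ and apply Step 2 for the indices $s+1,\dots,n$ in turn. We obtain a compact object $G_s\in\ttt_{s-1}$ such that $K_s$ is a direct summand of $a_sG_s$. Now let $M\ne0$, and take $s$ minimal with $M_s=0$. Then $M_{s-1}\cong r_sN$, where $N=a_sM_{s-1}$ is a non-zero object of $\sss_s$. Since $a_tG_s=0$ for $t<s$, the triangles \eqref{tower} give
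$$\Hom(G_s,M[q])\cong\Hom(G_s,M_{s-1}[q])\cong\Hom(a_sG_s,N[q]),$$
and this is non-zero for some $q$. Thus $G_1\oplus\dots\oplus G_n$ generates $\ttt$.
\end{proof}

\section{Deformations}

In this section we carry supports and direct images from affine opens over to a deformed scheme, using the $m$-adic filtration.

\subsection{Deformations and supports}\label{parsupp}

Let $\ccc$ be a $k$-linear Grothendieck category. A \emph{flat $R$-deformation} of $\ccc$ is a flat $R$-linear abelian category $\ddd$ together with an identification of $\ccc$ with the full subcategory of objects annihilated by $m$. For $M\in\ddd$, let $\Hom_R(-,M)$ be the left exact functor from finite $R$-modules to $\ddd$ which sends $R$ to $M$. We use the following facts from \cite{LVdBab}.
\begin{enumerate}
\item[(D1)] The category $\ddd$ is Grothendieck, and flatness amounts to the exactness of $\Hom_R(-,I)$ for all injectives $I$ \cite[\S 6 and Proposition 3.4]{LVdBab}.
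\item[(D2)] If $\sss\subseteq\ccc$ is localizing, then so is the Serre subcategory $\bar\sss\subseteq\ddd$ that it generates, and $\ddd/\bar\sss$ is a flat deformation of $\ccc/\sss$. The quotient functor $\ddd\lra\ddd/\bar\sss$ and its right adjoint restrict to the corresponding functors between $\ccc$ and $\ccc/\sss$ \cite[\S 7]{LVdBab}.
\item[(D3)] For a $k$-algebra $A$, every flat deformation of $\Mod(A)$ is equivalent to $\Mod(B)$ for a flat $R$-algebra $B$ with $B/mB=A$ \cite[\S 8]{LVdBab}.
\end{enumerate}

Now let $\ccc=\Qch(X)$ for a quasi-compact separated $k$-scheme $X$. The support of a sheaf is the set of points where its stalk is non-zero. For $M\in\ddd$ we put
$$\supp M=\bigcup_{p<d}\supp(m^pM/m^{p+1}M)\subseteq X.$$
By the Schreier refinement theorem, every finite filtration of $M$ with subquotients in $\Qch(X)$ gives the same set. The support of an extension or a coproduct is therefore the union of the supports, and only $0$ has empty support. The support of a complex is the union of the supports of its cohomology objects. The complexes supported on a subset $Z\subseteq X$ form a localizing subcategory $D_Z(\ddd)$ of $D(\ddd)$. When $X$ is affine and $\ddd=\Mod(B)$, we denote it by $D_Z(B)$.

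\subsection{Affine opens}\label{paraff}

Let $u:U=\Spec(A)\lra X$ be the inclusion of an affine open. By (D2) and (D3), the deformation of $\Qch(U)$ induced by $\ddd$ is of the form $\Mod(B)$. We thus have an exact functor $a:\ddd\lra\Mod(B)$ extending $u^*$, with a fully faithful right adjoint $r$ extending $u_*$.

\begin{lemma}\label{affine}
The functor $r$ is exact and preserves coproducts. Hence $a$ and $r$, applied termwise, give an adjunction between $D(\ddd)$ and $D(B)$ in which $r$ is fully faithful and preserves coproducts. For all complexes $M$ and $N$ we have
$$\supp(aM)=U\cap\supp M,\qquad \supp(rN)\subseteq\overline{\supp N}.$$
\end{lemma}

\begin{proof}
As $X$ is separated, $u$ is affine, so $u_*$ is exact and preserves coproducts. Let $N$ be an $A$-module and embed it in an injective $B$-module $I$. Then $N$ lies in $I_0=\Hom_R(k,I)$, and by (D1) the sequence
$$0\lra I_0\lra I\lra\Hom_R(m,I)\lra0$$
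is exact. Being left exact and $R$-linear, $r$ takes it to the corresponding sequence for $rI$. That sequence is exact too, since $rI$ is injective. Thus $\mathbf R^1r(I_0)=0$. The map $rI_0\lra r(I_0/N)$ is an epimorphism because $u_*$ is exact, so $\mathbf R^1r(N)=0$ as well. By the $m$-adic filtration, $\mathbf R^1r$ vanishes on all $B$-modules, and $r$ is exact.

As both functors are exact, the assertions on coproducts and supports reduce, by the same filtration, to the corresponding properties of $u^*$ and $u_*$.
\end{proof}

\section{Lifting Koszul complexes}

This section contains the main step. Let $B$ be a flat $R$-algebra with $A=B/mB$ commutative, let $f=(f_1,\dots,f_l)$ be a sequence in $A$, and put $Z=V(f)\subseteq\Spec(A)$. Unadorned tensor products are over $k$.

\subsection{Removing curvature}

By an \emph{exterior dg algebra} we mean a dg $k$-algebra $(E,\partial)$ whose underlying algebra is the exterior algebra on finitely many generators of degree one. Given a cocycle $c\in E^2$, we may \emph{adjoin a variable} $\eta$ of degree one with $\partial\eta=c$. The result $E\oplus\eta E$ is again an exterior dg algebra.

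Consider the dg algebra $E\otimes B$, with $B$ in degree zero. Since $A$ is commutative, $[B,m^pB]\subseteq m^{p+1}B$. Since $E$ is graded commutative, it follows that the graded commutator satisfies
\begin{equation}\label{central}
[E\otimes B,\;E\otimes m^pB]\subseteq E\otimes m^{p+1}B.
\end{equation}
The \emph{curvature} of $\omega\in E^1\otimes B$ is $F(\omega)=\partial\omega+\omega^2$. If $\omega$ acts on $E\otimes B$ by left multiplication, then $\partial+\omega$ is right $B$-linear, and its square is left multiplication by $F(\omega)$. We also have the Bianchi identity
\begin{equation}\label{bianchi}
\partial F(\omega)=(\partial\omega)\omega-\omega(\partial\omega)=[F(\omega),\omega].
\end{equation}

\begin{lemma}\label{key}
Suppose $F(\omega)\in E\otimes m^pB$ with $p\ge1$. After adjoining finitely many variables to $E$, there is a $\zeta\in E^1\otimes m^pB$ with $F(\omega-\zeta)\in E\otimes m^{p+1}B$.
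\end{lemma}

\begin{proof}
By \eqref{central} and \eqref{bianchi}, the image of $F(\omega)$ in $E^2\otimes(m^pB/m^{p+1}B)$ is annihilated by $\partial\otimes1$. As $k$ is a field, we can therefore write
$$F(\omega)\equiv\sum_\alpha c_\alpha\otimes z_\alpha\pmod{E\otimes m^{p+1}B}$$
with finitely many cocycles $c_\alpha\in E^2$ and elements $z_\alpha\in m^pB$. Adjoin variables $\eta_\alpha$ with $\partial\eta_\alpha=c_\alpha$, and put $\zeta=\sum_\alpha\eta_\alpha\otimes z_\alpha$. Then
$$F(\omega-\zeta)=\bigl(F(\omega)-\partial\zeta\bigr)-[\omega,\zeta]+\zeta^2.$$
All three terms lie in $E\otimes m^{p+1}B$: the first by construction, the second by \eqref{central}, and the third because $2p\ge p+1$.
\end{proof}

\subsection{The lifted complex}

Let $E_0$ be the exterior algebra on $e_1,\dots,e_l$ with $\partial=0$, and put $\omega_0=\sum e_i\otimes f_i$. The Koszul complex $K(f)$ is $E_0\otimes A$ with differential $\omega_0$.

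\begin{proposition}\label{lift}
There is a bounded complex $K$ of finitely generated free $B$-modules such that $K/mK$ is obtained from $K(f)$ by finitely many steps, each of which replaces a complex $L$ by the cone of a nilpotent chain map $L[-2]\lra L$.
\end{proposition}

\begin{proof}
Choose lifts $b_i\in B$ of the $f_i$. The curvature of $\sum e_i\otimes b_i$ lies in $E_0\otimes mB$. Apply Lemma \ref{key} for $p=1,\dots,d-1$. We obtain an exterior dg algebra $E$, built from $E_0$ by adjoining variables, and a lift $\omega\in E^1\otimes B$ of $\omega_0$ with $F(\omega)=0$. Put
$$K=(E\otimes B,\ \partial+\omega),\qquad\text{so that}\qquad K/mK=(E\otimes A,\ \partial+\omega_0).$$
Consider an intermediate algebra $E'$, the complex $L=E'\otimes A$ with differential $\nabla=\partial+\omega_0$, and the next variable $\eta$, with $\partial\eta=c$. On $L\oplus\eta L$ we have
$$\nabla(x+\eta y)=\nabla x+cy-\eta\nabla y.$$
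This is the cone of multiplication by $c$, which is nilpotent for degree reasons.
\end{proof}

\begin{example}
Let $l=2$ and $m^2=0$. One variable $\eta$ with $\partial\eta=e_1e_2$ suffices, and
$$\omega=e_1\otimes b_1+e_2\otimes b_2-\eta\otimes[b_1,b_2].$$
Up to duality and signs, $K$ is the complex with ranks $1,3,3,1$ written down in \cite[\S 4.3]{LVdB}.
\end{example}

\begin{remark}\label{CE}
In general, $E$ is the Chevalley--Eilenberg algebra of a nilpotent Lie algebra, and $F(\omega)=0$ says that $\omega$ is a Lie homomorphism from it to $B$. This is the link with \cite[\S 4]{LVdB}. We make no use of this interpretation.
\end{remark}

\subsection{Generation}

The description of $K/mK$ by cones makes it easy to see what $K$ generates.

\begin{proposition}\label{generate}
The complex $K$ generates $D_Z(B)$.
\end{proposition}

\begin{proof}
Since $B$ is flat over $R$, every complex $M$ of projective $B$-modules satisfies
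\begin{equation}\label{graded}
m^pM/m^{p+1}M\cong(m^p/m^{p+1})\otimes M/mM.
\end{equation}
The complex $K(f)$ is supported on $Z$. Hence so is $K/mK$, and by \eqref{graded} so is $K$.

Let $M$ belong to the localizing subcategory $D_Z(B)\cap K^\perp$, and represent it by a K-projective complex of projective modules. The functor $M\otimes_R^L-$ from $D(R)$ to $D(B)$ preserves coproducts and sends $R$ to $M$, so it takes values in this subcategory. In particular $N=M\otimes^L_Rk=M/mM$ is supported on $Z$, and the complex
$$\Hom_A(K/mK,N)=\Hom_B(K,N)$$
is acyclic. Up to shifts, this complex is obtained from $N$ by successively taking cones, first of multiplication by $f_1,\dots,f_l$ and then of nilpotent maps. All the intermediate complexes are supported on $Z$, so each of these maps is locally nilpotent on cohomology. If the cone of such a map is acyclic, then the map is also bijective on cohomology, and that cohomology must vanish. Working backwards, we find that $N$ is acyclic. By \eqref{graded}, so is $M$.
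\end{proof}

\section{Deformations of schemes}

It remains to combine the three preceding sections.

\begin{theorem}\label{main}
Let $X$ be a quasi-compact separated $k$-scheme with an affine open cover $U_1,\dots,U_n$. Let $\ddd$ be a flat $R$-deformation of $\Qch(X)$, and let $\ddd_s$ be the induced deformation of $\Qch(U_s)$. Then $D(\ddd)$ has a compact generator, and the compact objects of $D(\ddd)$ are precisely those with compact image in every $D(\ddd_s)$.
\end{theorem}

\begin{proof}
As in \S\ref{paraff}, write $\ddd_s=\Mod(B_s)$, with adjoint functors $a_s$ and $r_s$. By Lemma \ref{affine}, the category $\ttt=D(\ddd)$ is in the setting of Proposition \ref{glue}, and
$$\ttt_s=D_{Y_s}(\ddd)\qquad\text{for}\qquad Y_s=X\setminus(U_1\cup\dots\cup U_s).$$
In particular $\ttt_n=0$. Put $Z_s=U_s\cap Y_{s-1}$ and $\sss_s=D_{Z_s}(B_s)$. Since $Y_{s-1}$ is closed, Lemma \ref{affine} gives $a_s(\ttt_{s-1})\subseteq\sss_s$ and $r_s(\sss_s)\subseteq\ttt_{s-1}$. The open set $U_s\setminus Z_s$ is quasi-compact, so $Z_s=V(f)$ for a finite sequence $f$ in $\ooo(U_s)$. By Proposition \ref{generate}, $\sss_s$ is generated by a perfect complex. The theorem now follows from Proposition \ref{glue}.
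\end{proof}

\begin{remark}
Separatedness was used only to know that the inclusions $U_s\lra X$ are affine morphisms. The same proof therefore applies to quasi-compact $k$-schemes with affine diagonal.
\end{remark}

\end{document}
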